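\documentclass[12pt]{amsart}
\usepackage{amsmath, amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\usepackage[margin=1in]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LR}{\mathsf{LR}}
\newcommand{\EqLR}{\mathsf{EqLR}}
\newcommand{\D}{\mathsf{D}}
\newcommand{\Hb}{\mathcal{H}}
\newcommand{\NP}{\mathsf{NP}}
\newcommand{\coNP}{\mathsf{coNP}}
\newcommand{\osc}{\operatorname{osc}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{remark}[theorem]{Remark}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\title[The Littlewood-Richardson Hilbert basis]{Hardness and Universality of the Littlewood-Richardson Hilbert Basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
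We prove that recognizing the Hilbert basis of the Littlewood-Richardson semigroup is $\coNP$-complete, even when the partitions are written in unary. This settles a conjecture of S.~Gao, J.~Kiers, G.~Orelowitz, and A.~Yong in a strong form. Unless $\NP=\coNP$, it also rules out an efficiently checkable list of the minimal generators, classical or equivariant, which is a negative answer to problems of A.~Zelevinsky and of C.~Robichaux, H.~Yadav, and A.~Yong. Unconditionally, we show that the Hilbert basis of \emph{every} pointed rational cone is a linear section of a Littlewood-Richardson Hilbert basis. We also exhibit generators lying on no extremal ray in every rank $r\ge 11$, answering a question of Kiers, and generators lying on no Horn facet in every rank $r>280$.
\end{abstract}

\section{Introduction}

This paper takes up the integral problem left open by \cite{B2} and \cite{Ki}. In \cite{B2}, P.~Belkale gave an inductive construction of the extremal rays of the Littlewood-Richardson cone, and in \cite{Ki}, J.~Kiers carried it over to the equivariant cone. Behind both works stands the problem of listing the minimal generators of the semigroup of lattice points. We show that this problem has a different character from its rational version. Recognizing a generator is $\coNP$-complete, and the generators of all other pointed rational cones can be found among these.

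Let us recall the setting. The triples $(\lambda,\mu;\nu)$ of partitions with at most $r$ rows and $c_{\lambda,\mu}^\nu\ne0$ form a semigroup. By the work of Klyachko \cite{Kly} and the Saturation Theorem of Knutson and Tao \cite{KT}, they are the lattice points of a cone $\LR_r^3$ cut out by Horn's inequalities; see \cite{Fu} for the history. D.~Anderson, E.~Richmond, and A.~Yong \cite{ARY} proved the analogous result for the equivariant cohomology of Grassmannians, with a larger cone $\EqLR_r^3$. Membership in either semigroup can be tested in polynomial time \cite{DM,MNS,AdRY}.

Each of these semigroups has a unique minimal generating set, its \emph{Hilbert basis}. A.~Zelevinsky \cite{Z} raised the problem of describing it for $\LR_r^3$. C.~Robichaux, H.~Yadav, and A.~Yong \cite{RYY} asked for an explicit list, for $\EqLR_r^3$ as well. There was some reason for optimism. The computations reported in \cite[\S6.3]{Ki} show that for $r\le9$ the Hilbert basis of $\LR_r^3$ consists of just the first lattice points on the extremal rays, and it is left open there whether this persists. If it did, Belkale's construction would solve Zelevinsky's problem.

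The closest earlier result in the opposite direction is due to S.~Gao, J.~Kiers, G.~Orelowitz, and A.~Yong \cite[Theorem 1.2]{GKOY}. They proved that deciding reducibility in the \emph{Kostka} semigroup is $\NP$-complete, and they conjectured the same for the Littlewood-Richardson semigroup \cite[\S5.2]{GKOY}. Their proof is a reduction from Subset Sum and needs column heights written in binary, so that the rank is exponentially large. Hardness in unary is known for arbitrary systems of linear Diophantine equations \cite{DHJ}, but there the system is part of the input, whereas we have just one cone in each rank. The coefficients $c_{\lambda,\mu}^\nu$ themselves are hard to compute \cite{N,Pa}. That does not bear on the semigroup, which only records whether they vanish.

After fixing notation (\S\ref{notes}), we attach to a graph and an integer $\kappa$ a triple of polynomial size whose decompositions correspond bijectively to the $\kappa$-cliques. Thus membership in the Hilbert basis of $\LR_r^3$, or of $\EqLR_r^3$, is $\coNP$-complete in unary (Theorem \ref{hard}). Unless $\NP=\coNP$, no family of efficiently checkable objects of polynomial size can index the generators (Corollary \ref{nolist}). Extremal rays, by contrast, can be recognized in polynomial time (Proposition \ref{rays}).

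Our remaining results need no hypothesis from complexity theory. For every $m$, the semigroup of nonnegative solutions of
$$
y_1+2y_2+\dots+my_m=z_1+2z_2+\dots+mz_m
$$
is a face of the Littlewood-Richardson semigroup in rank $O(m^3)$ (Theorem \ref{face}). From this we deduce that every pointed rational cone is a linear section of some $\LR_r^3$, in such a way that its Hilbert basis is the corresponding section of the Hilbert basis of $\LR_r^3$ (Theorem \ref{univ}). For $r>280$ we construct generators that lie on no Horn facet, and hence are out of reach of Belkale's induction (Theorem \ref{nofacet}). Finally, we give an explicit generator on no extremal ray for $r=11$ (Theorem \ref{eleven}). Together with the computations in \cite{Ki}, this shows that the first such generator occurs at $r=10$ or $r=11$.

The constructions were suggested by H.~Derksen and J.~Weyman's description of the faces of the cone through quiver representations \cite{DW}. The proofs do not use quivers.

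\section{Notation and inequalities for the semigroups}\label{notes}

We write $[n]=\{1,\dots,n\}$. All cones are rational and polyhedral. For a pointed cone $C\subset\R^n$, set $C(\Z)=C\cap\Z^n$. A \emph{decomposition} of $x\in C(\Z)$ is an unordered pair of nonzero elements of $C(\Z)$ with sum $x$, and $x$ is \emph{reducible} if it has one. The Hilbert basis $\Hb(C)$ is the set of nonzero elements that are not reducible.

\begin{definition}
Let $C\subset\R^n$ and $C'\subset\R^{n'}$ be pointed cones. A \emph{face embedding} of $C$ in $C'$ is an injective linear map $\phi:\R^n\to\R^{n'}$ such that $\phi^{-1}(\Z^{n'})=\Z^n$, $\phi^{-1}(C')=C$, and $\phi(C)$ is a face of $C'$.
\end{definition}

If a sum of two elements of $C'$ lies on a face, then so do both summands. Hence a face embedding gives a bijection between the decompositions of $x$ and those of $\phi(x)$. A composite of face embeddings is a face embedding.

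\subsection{The Littlewood-Richardson semigroups}

For partitions $\lambda^1,\dots,\lambda^N,\nu$, let $c_{\lambda^1,\dots,\lambda^N}^\nu$ be the coefficient of the Schur function $s_\nu$ in $s_{\lambda^1}\cdots s_{\lambda^N}$. When it is nonzero we call the tuple $(\lambda^1,\dots,\lambda^N;\nu)$ \emph{nonvanishing}. As in \cite{Ki}, $\LR_r^{N+1}\subset(\R^r)^{N+1}$ is the cone generated by the nonvanishing tuples of partitions with at most $r$ rows. For $I=\{i_1<\dots<i_d\}\subseteq[r]$, put $\tau(I)=(i_d-d,\dots,i_1-1)$.

\begin{theorem}[\cite{Kly,KT,B1}; see \cite{Fu}]\label{horn}
The cone $\LR_r^{N+1}$ is rational and polyhedral, and its lattice points are exactly the nonvanishing tuples. A triple of weakly decreasing nonnegative vectors $(\lambda,\mu;\nu)$ lies in $\LR_r^3$ if and only if $|\lambda|+|\mu|=|\nu|$ and
\begin{equation}\label{hornineq}
\sum_{i\in I}\lambda_i+\sum_{j\in J}\mu_j\ge\sum_{k\in K}\nu_k
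\end{equation}
for all $1\le d<r$ and all $d$-element subsets $I,J,K\subset[r]$ with $c_{\tau(I),\tau(J)}^{\tau(K)}=1$.
\end{theorem}

A \emph{Horn facet} is a face on which one of the inequalities (\ref{hornineq}) is an equality.

We will mostly describe partitions by their columns. Let $\omega_h=(1^h)$, with $\omega_0=0$, and write
$$
[h_1,\dots,h_n]=\omega_{h_1}+\dots+\omega_{h_n}.
$$
Adding partitions merges their multisets of columns. A decomposition of a tuple therefore amounts to coloring its columns red and blue so that each color forms a nonzero nonvanishing tuple; within one partition, columns of equal height are not distinguished. The number of columns of a given height is a nonnegative linear function on the cone, so forbidding certain heights defines a face.

Let $\lambda'$ be the conjugate of $\lambda$, and let $t_p(\lambda)=\lambda'_1+\dots+\lambda'_p$ be the total height of its $p$ tallest columns.

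\begin{lemma}\label{basic}~
\begin{enumerate}
\item[(a)] If $(\lambda^1,\dots,\lambda^N;\nu)$ is nonvanishing, then $|\nu|=\sum_k|\lambda^k|$, each $\lambda^k\subseteq\nu$, and $t_p(\nu)\le\sum_kt_p(\lambda^k)$ for every $p$.
\item[(b)] Put $m_j=\sum_k(\lambda^k)'_j$. Suppose that $\nu'_{j+1}\le m_j\le\nu'_j$ for all $j\ge1$, and let $T=|\nu|-\sum_k|\lambda^k|$. Then $(\lambda^1,\dots,\lambda^N,\omega_T;\nu)$ is nonvanishing.
\item[(c)] Merging the \emph{rows} of two nonvanishing tuples, entry by entry, gives a nonvanishing tuple.
\end{enumerate}
\end{lemma}

\begin{proof}
The coefficients are unchanged when all partitions are conjugated. After conjugation, (a) consists of the degree, containment, and dominance conditions for a constituent of a product of Schur functions. Part (b) says that $s_m$ occurs in $\prod_k s_{(\lambda^k)'}$ and then applies Pieri's rule. Part (c) is closure under addition.
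\end{proof}

\subsection{Relationships between the semigroups}

It is convenient to work with many factors. Placing diagrams corner to corner is the classical way to reduce to two factors. We leave empty rows between the diagrams, and this makes the image a face.

\begin{proposition}\label{many}
Let $N\ge2$, $\ell\ge1$, $R=\ell+1$, and $r=NR-1$. Define a linear map $\Phi$ on $(\R^\ell)^{N+1}$ by
\begin{align*}
\Phi(0,\dots,\underbrace{\omega_h}_{k},\dots,0;0)&=(\omega_{(k-1)R},\,0;\,\omega_{(k-1)R+h}),\\
\Phi(0,\dots,0;\omega_h)&=(0,\,\omega_h;\,0)
\end{align*}
for $k\in[N]$ and $h\in[\ell]$. Then $\Phi$ is a face embedding of $\LR_\ell^{N+1}$ in $\LR_r^3$.
\end{proposition}

\begin{proof}
In the basis $\{\omega_h\}$, every coordinate of a vector appears among the coordinates of its image. So $\Phi$ is injective, and a vector is integral if and only if its image is.

A tuple of partitions $(\lambda^1,\dots,\lambda^N;\nu)$ is sent to a triple $(\alpha,\nu;\gamma)$ in which $\gamma/\alpha$ consists of translates of the $\lambda^k$, no two sharing a row or a column. Hence $s_{\gamma/\alpha}=\prod_ks_{\lambda^k}$ and
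\begin{equation}\label{same}
c_{\alpha,\nu}^\gamma=c_{\lambda^1,\dots,\lambda^N}^\nu.
\end{equation}

Let $\mathcal F$ be the face of $\LR_r^3$ consisting of those $(\alpha,\beta;\gamma)$ for which every column height of $\alpha$ is divisible by $R$, no column height of $\gamma$ is divisible by $R$, and $\beta$ has at most $\ell$ rows. Every point of $\LR_r^3$ in the image of $\Phi$ lies on $\mathcal F$.

Conversely, take $(\alpha,\beta;\gamma)\in\mathcal F(\Z)$. There is a semistandard tableau of shape $\gamma/\alpha$ with entries at most $\ell$, so $0\le\gamma'_j-\alpha'_j<R$ for each column $j$ of $\gamma$. As $R$ divides $\alpha'_j$ but not $\gamma'_j$, we have $\alpha'_j=(k-1)R$ and $\gamma'_j=(k-1)R+h$ for some $k\in[N]$ and $h\in[\ell]$. Thus the triple is the image of a tuple of partitions, and that tuple is nonvanishing by (\ref{same}). It follows that $\mathcal F=\Phi(\LR_\ell^{N+1})$.
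\end{proof}

The cone $\LR_r^3$ is in turn a face of several others. Appending a zero row, or a zero factor, gives face embeddings in $\LR_{r+1}^3$ and in $\LR_r^s$ for $s>3$. The lattice points of $\EqLR_r^s$ are the tuples with nonzero equivariant structure constant (\cite{ARY}, \cite[\S2.2]{Ki}). That constant is a homogeneous polynomial of degree $\sum_k|\lambda^k|-|\nu|$, and in degree zero it is the classical coefficient. So $\LR_r^s$ is the face of $\EqLR_r^s$ on which the degree vanishes.

\begin{remark}\label{classical}
The same happens for the other classical groups. Let $G$ be $Sp(2n)$, $Spin(2n+1)$, or $Spin(2n)$ with $n>2r$, and consider the semigroup of triples of dominant weights with $V_\nu\subseteq V_\lambda\otimes V_\mu$. The condition $\lambda_{r+1}=\mu_{r+1}=\nu_{r+1}=0$ passes to summands. Under this condition the multiplicity is the Newell-Littlewood number $\sum_{\alpha,\beta,\gamma} c_{\alpha,\beta}^\lambda c_{\alpha,\gamma}^\mu c_{\beta,\gamma}^\nu$ \cite{Ko}. This number vanishes if $|\nu|>|\lambda|+|\mu|$, and it equals $c_{\lambda,\mu}^\nu$ if $|\nu|=|\lambda|+|\mu|$. Hence an element of $\LR_r^3(\Z)$ has the same decompositions for $G$ as it has in $\LR_r^3$.
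\end{remark}

\section{Recognizing the Hilbert basis of $\LR_r^3$}\label{hardness}

\subsection{A subset problem}

\begin{definition}
An \emph{interval system} consists of an integer $n\ge1$ together with
\begin{enumerate}
\item intervals $I_1,\dots,I_q\subseteq[n]$ and integers $0\le z_k\le|I_k|$;
\item positive integers $w_1,\dots,w_n$ with sum $W$, and an integer $0<T<W$.
\end{enumerate}
A \emph{solution} is a subset $S\subseteq[n]$ such that $|S\cap I_k|\ge z_k$ for every $k$ and $w(S):=\sum_{u\in S}w_u=T$.
\end{definition}

The next lemma adapts the standard reduction from Clique to the partially ordered knapsack problem \cite{GJ}. Intervals take over the role of the partial order.

\begin{lemma}\label{clique}
Let $G$ be a simple graph with $v$ vertices and $e$ edges, and let $1\le\kappa\le v$ satisfy $\binom\kappa2\le e$. One can construct in polynomial time an interval system, with all numbers bounded by a polynomial in $v+e$, whose solutions are in bijection with the $\kappa$-cliques of $G$.
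\end{lemma}

\begin{proof}
Put $g=v+e$. Number the vertices $1,\dots,v$ and the edges $v+1,\dots,g$. Take $n=2g$ and impose the conditions
\begin{align}
|S\cap\{2i-1,2i\}|&\ge1&&\text{for every }i\in[g],\label{pairs}\\
|S\cap\{2i,2i+1,\dots,2j-1\}|&\ge j-i&&\text{whenever vertex $i$ lies on edge $j$}.\label{incid}
\end{align}
Let $B=g+1$. Set $w_{2i-1}=B^2$ for all $i$. Set $w_{2i}=B^2+B$ if $i$ is a vertex, and $w_{2i}=B^2+1$ if $i$ is an edge. Finally let $T=gB^2+\kappa B+\binom\kappa2$.

Say that $i$ is \emph{chosen} if $2i\in S$. Reading in base $B$, we see that $w(S)=T$ if and only if $|S|=g$ and exactly $\kappa$ vertices and $\binom\kappa2$ edges are chosen. Given $|S|=g$, condition (\ref{pairs}) says that $S$ contains exactly one element of each pair, so $S$ is determined by what is chosen. Let $\xi_i\in\{0,1\}$ indicate whether $i$ is chosen. The left side of (\ref{incid}) is then $\xi_i+(j-i-1)+(1-\xi_j)$, so (\ref{incid}) reads $\xi_i\ge\xi_j$. A solution is therefore a set of $\kappa$ vertices together with $\binom\kappa2$ edges among them.
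\end{proof}

\subsection{The construction}\label{constr}

Fix an interval system, and adjoin the empty interval $I_0$ with $z_0=0$. Set
$$
Z=\sum_kz_k,\qquad P=Z+1,\qquad Q=PW+1.
$$
For $0\le k\le q$ and $u\in[n]$, define
$$
\rho_u^k=\begin{cases}n+1-u&\text{if }u\notin I_k,\\ n+1-\min I_k&\text{if }u\in I_k,\end{cases}
\qquad\qquad\rho_u=\sum_{k=0}^q\rho_u^k.
$$
Each sequence $\rho^k$ is a descending staircase of positive integers with a plateau along $I_k$. Because $\rho^0$ is strictly decreasing, so is $\rho$. We now build a tuple of partitions as follows.
\begin{enumerate}
\item The partition $\lambda^k$ has $n$ columns. The $u$-th one has height $Q\rho_u^k+1$ if $u$ is one of the first $z_k$ elements of $I_k$, and height $Q\rho_u^k$ otherwise. Columns of the first kind are called \emph{raised}. In both cases we call $\rho_u^k$ the \emph{level} of the column; it is the integer part of the height divided by $Q$.
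\item The partition $\nu$ has $n$ columns, of heights $b_u=Q\rho_u+Pw_u$. Since $Pw_u<Q$, these heights are strictly decreasing.
\item Two further factors are single columns, of heights $T_1=PT-Z$ and $T_2=P(W-T)$. Both heights are positive, and $Z+T_1+T_2=Q-1$.
\end{enumerate}
Set
$$
x=(\lambda^0,\dots,\lambda^q,\omega_{T_1},\omega_{T_2};\nu).
$$
All of these partitions have at most $\ell=b_1$ rows.

The point of the large scale $Q$ is that a coloring of $\nu$ dictates the coloring of every $\lambda^k$, apart from the choice of columns inside the plateau.

\begin{lemma}\label{align}
Suppose the columns of $x$ are colored red and blue so that each color forms a nonvanishing tuple. Let $S$ be the set of $u$ for which the $u$-th column of $\nu$ is red. Then for every $k$, the multiset of levels of the red columns of $\lambda^k$ is $\{\rho_u^k\mid u\in S\}$.
\end{lemma}

\begin{proof}
Fix $0\le j\le n$, and put $p=|S\cap[j]|$ and $p'=j-p$. Let $L_j^k$ be the sum of the levels of the $p$ tallest red columns and the $p'$ tallest blue columns of $\lambda^k$. (If a color has too few columns, take all of them.) At most $j$ columns are involved, so
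\begin{equation}\label{levels}
L_j^k\le\rho_1^k+\dots+\rho_j^k.
\end{equation}

The $p$ tallest red and $p'$ tallest blue columns of $\nu$ are its first $j$ columns. Apply the inequality of Lemma \ref{basic}(a) to the red tuple with $t_p$ and to the blue tuple with $t_{p'}$, and add. Raised columns contribute at most $Z$ beyond $Q$ times their levels, so
$$
Q\sum_{k}(\rho_1^k+\dots+\rho_j^k)\le b_1+\dots+b_j\le Q\sum_kL_j^k+Z+T_1+T_2<Q\Big(1+\sum_kL_j^k\Big).
$$
Hence (\ref{levels}) is an equality for all $j$ and $k$.

Now let $j\ge1$ and subtract the equality for $j-1$ from the one for $j$. If $j\in S$, we find that $\lambda^k$ has a $p$-th tallest red column, and that its level is $\rho_j^k$; the column exists because $\rho_j^k>0$. If $j\notin S$, the same holds for the $p'$-th tallest blue column. As $j$ runs through $[n]$, this accounts for all $n$ columns of $\lambda^k$.
\end{proof}

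\begin{proposition}\label{bij}
The tuple $x$ lies in $\LR_\ell^{q+4}(\Z)$, and its decompositions are in bijection with the solutions of the interval system.
\end{proposition}

\begin{proof}
We begin with an observation. Let $U=\{u_1<\dots<u_t\}\subseteq[n]$. From each $\lambda^k$ select columns whose levels are $\rho_u^k$, $u\in U$, and call the resulting partition $\mu^k$. Let $Y\le Z$ be the total number of raised columns selected. We claim that
\begin{equation}\label{good}
\big(\mu^0,\dots,\mu^q,\omega_{Pw(U)-Y};[b_{u_1},\dots,b_{u_t}]\big)\quad\text{is nonvanishing.}
\end{equation}
Indeed, for $j\le t$ the number $m_j=\sum_k(\mu^k)'_j$ lies between $Q\rho_{u_j}$ and $Q\rho_{u_j}+Z$. Since $Z<P$, we get $m_j\le b_{u_j}$. For $j<t$ we also have $b_{u_{j+1}}<Q(\rho_{u_{j+1}}+1)\le m_j$. So Lemma \ref{basic}(b) applies.

Take $U=[n]$. Then $Pw(U)-Y=T_1+T_2$, and $s_{\omega_{T_1+T_2}}$ occurs in $s_{\omega_{T_1}}s_{\omega_{T_2}}$. Hence $x$ is nonvanishing.

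Next let $S$ be a solution. Color red the column $\omega_{T_1}$ and the columns of $\nu$ indexed by $S$. In $\lambda^k$, color red the columns indexed by $S\setminus I_k$, all $z_k$ raised columns, and $|S\cap I_k|-z_k$ further columns of the plateau. Color everything else blue. The red tuple is nonvanishing by (\ref{good}) with $U=S$ and $Y=Z$. The blue tuple is nonvanishing by (\ref{good}) with $U=[n]\setminus S$ and $Y=0$. So $S$ gives a decomposition.

Conversely, take any decomposition. Define $S$ as in Lemma \ref{align}, and let $Y$ be the number of raised red columns. By that lemma and the equality of sizes in the red tuple, the total height of the red columns among $\omega_{T_1},\omega_{T_2}$ equals $Pw(S)-Y$.

If neither of these two columns were red, we would have $Pw(S)=Y<P$. Then $S$ would be empty and the red tuple would be zero, which is excluded. By symmetry, at least one of the two columns is blue. So we may name the colors so that $\omega_{T_1}$ is red and $\omega_{T_2}$ is blue. Then
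$$
Pw(S)-Y=PT-Z,\qquad 0\le Z-Y<P,
$$
which forces $Y=Z$ and $w(S)=T$. Thus all raised columns are red. By Lemma \ref{align}, the plateau of $\lambda^k$ has exactly $|S\cap I_k|$ red columns, so $|S\cap I_k|\ge z_k$. Therefore $S$ is a solution, and the decomposition is the one we built from $S$. Since $S$ is recovered from the summand containing $\omega_{T_1}$, distinct solutions give distinct decompositions.
\end{proof}

\subsection{The main theorem}

In the following statement the rank $r$ is part of the input.

\begin{theorem}\label{hard}
Deciding whether a triple of partitions belongs to $\Hb(\LR_r^3)$ is $\coNP$-complete, whether the parts are written in unary or in binary. The same holds for $\Hb(\EqLR_r^3)$.
\end{theorem}

\begin{proof}
Membership in either semigroup is decidable in polynomial time for binary input, by \cite{DM,MNS} and \cite{AdRY}. A decomposition is therefore a certificate of reducibility, and both problems lie in $\coNP$.

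For hardness we reduce from Clique, which is $\NP$-complete \cite{GJ}. Instances $(G,\kappa)$ that violate the numerical hypotheses of Lemma \ref{clique} are trivial. For the others, that lemma gives an interval system in which $n$, $q$, $Z$, and $W$ are polynomially bounded. The tuple $x$ of \S\ref{constr} then has polynomially many factors and columns, and $\ell\le Q((q+1)n+1)$ is polynomially bounded too. So the triple $\Phi(x)$ of Proposition \ref{many} has polynomially many rows and columns, and it can be written down in unary in polynomial time.

By Propositions \ref{many} and \ref{bij}, the triple $\Phi(x)$ is a nonzero element of $\LR_r^3(\Z)$ whose decompositions are in bijection with the $\kappa$-cliques of $G$. It thus lies in $\Hb(\LR_r^3)$ if and only if $G$ has no $\kappa$-clique. Its decompositions in $\EqLR_r^3$ are the same, because $\LR_r^3$ is a face.
\end{proof}

\begin{remark}
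In \cite{GKOY} the input is a list of column heights in binary, and the question asked is whether the element is reducible. In that form the problem for $\LR_r^3$ is $\NP$-complete, as conjectured there. Hardness follows from the unary case, and a coloring of the columns can be verified by testing the conjugate triples. By \S\ref{notes} and Remark \ref{classical}, hardness also holds for $\LR_r^s$ and $\EqLR_r^s$ with any $s\ge3$, and for the tensor semigroups of each series of classical groups.
\end{remark}

A combinatorial answer to Zelevinsky's problem would presumably index the generators by tableaux, puzzles, trees of inductions, or similar objects. Such an answer is excluded in the following sense.

\begin{corollary}\label{nolist}
Suppose there are a set of labels, recognizable in polynomial time, and a polynomial-time computable map from this set onto $\bigcup_r\Hb(\LR_r^3)$, such that every $(\lambda,\mu;\nu)$ in the image has a label of length polynomial in $|\nu|$. Then $\NP=\coNP$. The same holds for $\EqLR_r^3$.
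\end{corollary}

\begin{proof}
Labels would be certificates placing the unary problem of Theorem \ref{hard} in $\NP$.
\end{proof}

There is no such obstruction for the rational version of the problem.

\begin{proposition}\label{rays}
One can decide in polynomial time whether a nonzero $x\in\LR_r^3(\Z)$, given in binary, spans an extremal ray.
\end{proposition}

\begin{proof}
The ray is extremal if and only if the polytope $\{y\in\LR_r^3\mid x-y\in\LR_r^3\}$ lies on the line $\R x$. This holds if and only if each linear form $y\mapsto x_iy_j-x_jy_i$ has maximum $0$ on the polytope. By the hive model \cite{KT}, $\LR_r^3$ is a linear image of a cone given by $O(r^2)$ inequalities with coefficients $0,\pm1$. So each maximum is the value of a linear program of polynomial size.
\end{proof}

\section{Universality of the Hilbert basis}\label{universal}

\subsection{Faces given by one equation}

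Define
$$
\D_m=\Big\{(y,z)\in\R_{\ge0}^m\times\R_{\ge0}^m\ \Big|\ \sum_{i=1}^miy_i=\sum_{j=1}^mjz_j\Big\}.
$$
The elements of $\Hb(\D_m)$ are the \emph{primitive partition identities} with parts at most $m$, studied by P.~Diaconis, R.~Graham, and B.~Sturmfels \cite{DGS}.

\begin{theorem}\label{face}
For every $m\ge1$ there is a face embedding of $\D_m$ in $\LR_r^3$, where $r=4m^3+4m^2+2m-1$.
\end{theorem}

\begin{proof}
Put $N=2m$, $H=m+1$, and $\ell=NH$. By Proposition \ref{many}, it is enough to find a face embedding in $\LR_\ell^{N+1}$. Define $\Psi(y,z)=(\lambda^1,\dots,\lambda^N;\nu)$ by
$$
\lambda^1=\dots=\lambda^N=\Big(\sum_iy_i\Big)\omega_H,\qquad\nu=\sum_iy_i\,\omega_{\ell-i}+\sum_jz_j\,\omega_j.
$$
For $i,j\in[m]$ we have $j<H\le\ell-i$. So $y$ and $z$ can be read off from $\nu$. In particular $\Psi$ is injective, and $(y,z)$ is integral if and only if its image is.

Consider the face of $\LR_\ell^{N+1}$ on which every $\lambda^k$ has only columns of height $H$, and $\nu$ has only columns of heights $j$ and $\ell-i$ with $i,j\in[m]$. The inequalities $\lambda_H^k\le\nu_H$ hold on the whole cone, so making all of them equalities gives a smaller face $\mathcal F$. On the first face, $\nu_H$ counts the columns of $\nu$ of heights $\ell-i$. Therefore $\mathcal F$ is exactly the intersection of $\LR_\ell^{N+1}$ with the image of $\Psi$.

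It remains to show that $\Psi(y,z)\in\LR_\ell^{N+1}$ if and only if $(y,z)\in\D_m$. If $\Psi(y,z)$ lies in the cone, then $y,z\ge0$. Moreover, the equation $\sum_k|\lambda^k|=|\nu|$ reads
$$
\ell\sum_iy_i=\sum_i(\ell-i)y_i+\sum_jjz_j,
$$
which is the equation of $\D_m$.

For the converse it suffices to treat the generators of the cone $\D_m$. These have $y_i=j$ and $z_j=i$ for a single pair $(i,j)$, and all other coordinates zero. Listing rows, the image of such a generator has
$$
\lambda^k=(j^H),\qquad\nu=\big((i+j)^j,\ j^{\,\ell-i-j}\big).
$$
The partition $((i+j)^j)$ dominates $(j^{\,i+j})$. So the corresponding Kostka number is positive, that is, $s_{((i+j)^j)}$ occurs in $s_{(j)}^{\,i+j}$. Since $i+j\le N$, we get a nonvanishing tuple in which $i+j$ of the $N$ factors are $(j)$, the others are empty, and the last entry is $((i+j)^j)$. By Lemma \ref{basic}(c), we may add a row of length $j$ to any one factor and to the last entry at the same time. Doing this $\ell-i-j$ times, until every factor has $H$ rows, produces the tuple we want.
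\end{proof}

Setting $z_1=\dots=z_{m-1}=0$ gives the semigroup $\{y\in\Z_{\ge0}^m\mid\sum iy_i\equiv0\bmod m\}$. Thus a solution of Zelevinsky's problem would, in particular, classify the minimal zero-sum sequences in every finite cyclic group.

\subsection{Arbitrary cones}

We pass from one equation to many by the classical device of aggregating equations in a large base.

\begin{theorem}\label{univ}
Let $C\subset\R^d$ be any pointed rational cone, and let $E\subset C(\Z)$ be finite. There are an $r$ and an injective linear map $\iota:\R^d\to\R^{3r}$ such that
\begin{enumerate}
\item $\iota^{-1}(\Z^{3r})=\Z^d$ and $\iota^{-1}(\LR_r^3)=C$;
\item $\iota^{-1}\big(\Hb(\LR_r^3)\big)=\Hb(C)$;
\item for $\xi\in E$, every decomposition of $\iota(\xi)$ in $\LR_r^3$ is the image of a decomposition of $\xi$ in $C$.
\end{enumerate}
The same holds with $\EqLR_r^3$ in place of $\LR_r^3$.
\end{theorem}

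\begin{proof}
Enlarge $E$ so that it contains $\Hb(C)$. By Gordan's lemma, the semigroup of integral linear forms that are nonnegative on $C$ has finitely many generators $f_1,\dots,f_q$. As $C$ is pointed, its dual cone is full-dimensional, so the $f_i$ generate the dual lattice as a group. Thus $f=(f_1,\dots,f_q)$ is injective. Moreover, $f(\xi)$ is integral exactly when $\xi$ is, and $f(\xi)\ge0$ exactly when $\xi\in C$.

Let $g=(f,f):\R^d\to\R^{2q}$. Its image is the kernel of an integer matrix $A$, with rows $A_1,\dots,A_p$. We take these rows to be equations for $f(\R^d)$ in the first $q$ coordinates, together with the equations $v_i-v_{q+i}=0$ for $i\in[q]$. The latter ensure that the columns of $A$ are nonzero and pairwise distinct.

Let $V\subset\Z^{2q}$ be the finite set consisting of the unit vectors, their pairwise differences, and all $v$ with $0\le v\le g(\xi)$ for some $\xi\in E$. Choose an integer $B\ge2$ larger than every $|A_t\cdot v|$ with $v\in V$, and put $\theta=\sum_tB^tA_t$. Then
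\begin{equation}\label{aggr}
v\in V\ \text{ and }\ \theta\cdot v=0\quad\Longrightarrow\quad Av=0.
\end{equation}
Indeed, otherwise the first nonzero number $A_t\cdot v$ would be divisible by $B$. In particular, the entries $\theta_i$ are nonzero and pairwise distinct.

Let $m=\max_i|\theta_i|$. Identify the coordinate $v_i$ with $y_{\theta_i}$ if $\theta_i>0$, and with $z_{-\theta_i}$ if $\theta_i<0$. This is a face embedding of the cone $C'=\{v\ge0\mid\theta\cdot v=0\}$ in $\D_m$. By Theorem \ref{face} we obtain a face embedding $\phi$ of $C'$ in some $\LR_r^3$, and hence also in $\EqLR_r^3$. Set $\iota=\phi\circ g$. Since $\theta\cdot g(\xi)=0$ for every $\xi$, statement (1) holds.

For (3), a decomposition of $\iota(\xi)$ is the image under $\phi$ of a decomposition $g(\xi)=v+v'$ in $C'$. Both summands lie in $V$. By (\ref{aggr}) they lie in the image of $g$, and since they are nonnegative and integral they lie in $g(C(\Z))$.

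Finally, (3) shows that $\iota$ carries $\Hb(C)$ into the Hilbert basis of the target. Every other element of $C(\Z)$ is zero or reducible, and so is its image. Together with (1), this proves (2).
\end{proof}

\section{Generators not on any Horn facet}\label{special}

The construction of \cite{B2} works one Horn facet at a time. One might hope to obtain the whole Hilbert basis by running the same induction on lattice points and then discarding the reducible outputs. We show that this also fails. We first need a supply of triples that satisfy every Horn inequality strictly.

For $v\in\R^r$, let $\osc(v)=\max_iv_i-\min_iv_i$. Put $L=(1,2,\dots,r)$.

\begin{lemma}\label{strict}
Suppose $|\lambda|+|\mu|=|\nu|$, and suppose that for some $\sigma>0$,
$$
\osc(\lambda+\sigma L)+\osc(\mu+\sigma L)+\osc(\nu+\sigma L)<\frac{\sigma r}{2}.
$$
Then every inequality (\ref{hornineq}) holds strictly.
\end{lemma}

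\begin{proof}
For a $d$-element subset $I$, set $\Delta_I(v)=\sum_{i\in I}v_i-\frac dr|v|$, where $|v|$ is the sum of the entries. This is $\frac{d(r-d)}{r}$ times the difference between the averages of $v$ over $I$ and over its complement. Hence $|\Delta_I(v)|\le\frac{d(r-d)}{r}\osc(v)$.

We have $\Delta_I(L)=|\tau(I)|-\frac12d(r-d)$. The subsets in (\ref{hornineq}) satisfy $|\tau(I)|+|\tau(J)|=|\tau(K)|$, so
$$
\Delta_I(L)+\Delta_J(L)-\Delta_K(L)=-\tfrac12d(r-d).
$$
The left side of (\ref{hornineq}) minus its right side equals $\Delta_I(\lambda)+\Delta_J(\mu)-\Delta_K(\nu)$, and this is
$$
\Delta_I(\lambda+\sigma L)+\Delta_J(\mu+\sigma L)-\Delta_K(\nu+\sigma L)+\frac{d(r-d)}{r}\cdot\frac{\sigma r}{2}>0.\qedhere
$$
\end{proof}

\begin{theorem}\label{nofacet}
For every $r>280$, there is an element of $\Hb(\LR_r^3)$ that lies on no Horn facet and on no extremal ray.
\end{theorem}

\begin{proof}
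Put $a_u=\lfloor ur/7\rfloor+1$ for $1\le u\le6$, and $b_u=\lceil ur/7\rceil-1$ for $2\le u\le6$. Let
$$
\lambda=\mu=[a_6,\dots,a_1],\qquad\nu=[r,r,r,b_6,\dots,b_2,b_1],\qquad x=(\lambda,\mu;\nu),
$$
where the integer $b_1$ is determined by $|\lambda|+|\mu|=|\nu|$. Call the numbers $a_u-ur/7$, and the numbers $ur/7-b_u$ for $u\ge2$, the \emph{deviations} of the corresponding columns. Counting both $\lambda$ and $\mu$, there are $17$ deviations, each in $(0,1]$. Since $\sum_{u=1}^6ur/7=3r$, their sum is $b_1-r/7$. In particular $r/7<b_1\le r/7+17<b_2$.

Suppose a partition $\alpha$ has six columns, the one indexed by $u$ having height between $ur/7-p$ and $ur/7+p'$, where $p,p'\ge0$. Counting the columns of height at least $i$ gives
$$
6-\frac{7p}{r}\le\alpha_i+\frac{7i}{r}\le7+\frac{7p'}{r}\qquad(1\le i\le r).
$$
Apply this to $\lambda$ and $\mu$ with $(p,p')=(0,1)$, and to $\nu-3\omega_r$ with $(p,p')=(1,17)$. For $\sigma=7/r$, the three oscillations in Lemma \ref{strict} then add up to at most $3+140/r<7/2$. So $x$ satisfies all Horn inequalities strictly, and $x\in\LR_r^3(\Z)$ by Theorem \ref{horn}. For small $\epsilon$, both $x\pm\epsilon(\omega_{a_1},-\omega_{a_1};0)$ lie in the cone. Hence $x$ is on no extremal ray.

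Finally, write $x$ as a sum of two elements of $\LR_r^3(\Z)$, and let $(\alpha,\beta;\gamma)$ be the summand that does not contain the column of height $b_1$. The number $|\alpha|+|\beta|-|\gamma|$ is zero. It is also an integer multiple of $r/7$ plus the sum of the deviations of the columns present. That sum is at most $17<r/7$, so it must be zero, and no column with a deviation is present. Then $\alpha=\beta=0$, and so $\gamma=0$. Thus $x$ is not reducible.
\end{proof}

\section{Examples and Counterexamples}\label{examples}

\subsection{Using the construction}

Take the interval system with $n=3$, $I_1=\{2,3\}$, $z_1=1$, $w=(2,1,1)$, and $T=2$. Then $P=2$ and $Q=9$, and \S\ref{constr} produces
$$
x=\big([27,18,9],\ [27,19,18],\ [3],\ [4];\ [58,38,29]\big).
$$
The subsets of weight $2$ are $\{1\}$ and $\{2,3\}$, and only the second meets $I_1$. Accordingly, the only decomposition is
$$
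x=\big([18,9],\,[19,18],\,[3],\,0;\,[38,29]\big)+\big([27],\,[27],\,0,\,[4];\,[58]\big).
$$
The subset $\{1\}$ fails because the summand containing $[3]$ must take the raised column $19$, which belongs to the plateau.

\subsection{A generator off the extremal rays for $r=11$}

The ranks used above are far larger than is needed to separate the Hilbert basis from the rays. The next example comes from the partition identity $1+3=2+2$, which is half the sum of $1+1=2$ and $3+3=2+2+2$.

\begin{theorem}\label{eleven}
Let
\begin{align*}
\lambda&=(4,4,4,4,2,2,2,2)&&=[8,8,4,4],\\
\mu&=(4,4,2,2,2,2,1,1)&&=[8,6,2,2],\\
\nu&=(6,6,6,4,4,4,4,2,2,2,2)&&=[11,11,7,7,3,3].
\end{align*}
For every $r\ge11$, the triple $x=(\lambda,\mu;\nu)$ belongs to $\Hb(\LR_r^3)$ and lies on no extremal ray.
\end{theorem}

\begin{proof}
The skew shape $\nu/\lambda$ consists of three copies of $(2,2,2)$, no two sharing a row or column. So $s_{\nu/\lambda}=s_{(2,2,2)}^3$. We have $\mu=\frac12(\mu^++\mu^-)$, where
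$$
\mu^+=(3,3,2,2,2,2,2,2),\qquad\mu^-=(5,5,2,2,2,2).
$$

The function $s_{(3,3)}$ occurs in $s_{(2)}^3$. Adding six rows of length $2$ by Lemma \ref{basic}(c) shows that $s_{\mu^+}$ occurs in $s_{(2,2,2)}^3$. For $\mu^-$ we conjugate, and use these two Littlewood-Richardson tableaux of content $(3,3)$:
$$
\begin{matrix}
\cdot&\cdot&\cdot&1&1\\
\cdot&\cdot&\cdot&2\\
1&2\\
2
\end{matrix}
\qquad\qquad\qquad
\begin{matrix}
\cdot&\cdot&\cdot&\cdot&\cdot&1\\
\cdot&\cdot&\cdot&\cdot&1&2\\
\cdot&\cdot\\
\cdot&1\\
2&2
\end{matrix}
$$
The first shows that $s_{(5,4,2,1)}$ occurs in $s_{(3,3)}^2$. The second shows that $s_{(6,6,2,2,2)}$ occurs in $s_{(5,4,2,1)}s_{(3,3)}$, and $(6,6,2,2,2)$ is the conjugate of $\mu^-$. Hence $x$ is the midpoint of the two nonparallel points $(\lambda,\mu^\pm;\nu)$ of the cone. So $x$ lies in $\LR_r^3(\Z)$ and is on no extremal ray.

Suppose $x$ has a decomposition, and let $(\alpha,\beta;\gamma)$ be either summand. The column heights of $\alpha$ are divisible by $4$, and those of $\gamma$ are congruent to $3$ modulo $4$. So each column of $\gamma$ contains at least $3$ boxes of $\gamma/\alpha$. The two summands together have $6$ such columns and $|\mu|=18$ such boxes, so each column contains exactly $3$. In particular $|\beta|=3\gamma_1$ is a positive multiple of $3$.

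The only way to split the multiset $\{8,6,2,2\}$ into two nonempty parts with sums divisible by $3$ is as $\{6\}$ and $\{8,2,2\}$. Consider the summand with $\beta=[8,2,2]$. Its $\gamma$ has four columns, taken from $11,11,7,7,3,3$, so two of them have the same height. Thus $\gamma/\alpha$ is a union of rectangles sharing no rows or columns, one of which is $(2,2,2)$. Lemma \ref{basic}(a) now gives $(2,2,2)\subseteq\beta$. But the second column of $\beta$ has height $2$, a contradiction.
\end{proof}

We do not know whether a generator off the extremal rays exists for $r=10$. Nor do we know which cones occur as faces of the cones $\LR_r^3$, as opposed to the sections of Theorem \ref{univ}.

\begin{thebibliography}{GKOY}

\bibitem[AdRY]{AdRY} A.~Adve, C.~Robichaux, and A.~Yong, \emph{Vanishing of Littlewood-Richardson polynomials is in P}, Comput. Complexity \textbf{28} (2019).

\bibitem[ARY]{ARY} D.~Anderson, E.~Richmond, and A.~Yong, \emph{Eigenvalues of Hermitian matrices and equivariant cohomology of Grassmannians}, Compos. Math. \textbf{149} (2013).

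\bibitem[B1]{B1} P.~Belkale, \emph{Local systems on $\mathbb P^1-S$ for $S$ a finite set}, Compositio Math. \textbf{129} (2001).

\bibitem[B2]{B2} P.~Belkale, \emph{Extremal rays in the Hermitian eigenvalue problem}, Math. Ann. \textbf{373} (2019).

\bibitem[DGS]{DGS} P.~Diaconis, R.~Graham, and B.~Sturmfels, \emph{Primitive partition identities}, in Combinatorics, Paul Erd\H{o}s is Eighty, Vol.~2, Bolyai Soc. Math. Stud., 1996.

\bibitem[DHJ]{DHJ} A.~Durand, M.~Hermann, and L.~Juban, \emph{On the complexity of recognizing the Hilbert basis of a linear Diophantine system}, Theoret. Comput. Sci. \textbf{270} (2002).

\bibitem[DM]{DM} J.~De~Loera and T.~McAllister, \emph{On the computation of Clebsch-Gordan coefficients and the dilation effect}, Experiment. Math. \textbf{15} (2006).

\bibitem[DW]{DW} H.~Derksen and J.~Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier \textbf{61} (2011).

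\bibitem[Fu]{Fu} W.~Fulton, \emph{Eigenvalues, invariant factors, highest weights, and Schubert calculus}, Bull. Amer. Math. Soc. \textbf{37} (2000).

\bibitem[GJ]{GJ} M.~Garey and D.~Johnson, \emph{Computers and Intractability}, W.~H.~Freeman, 1979.

\bibitem[GKOY]{GKOY} S.~Gao, J.~Kiers, G.~Orelowitz, and A.~Yong, \emph{The Kostka semigroup and its Hilbert basis}, arXiv:2102.00935.

\bibitem[Ki]{Ki} J.~Kiers, \emph{Extremal rays of the equivariant Littlewood-Richardson cone}, arXiv:2106.08425.

\bibitem[Kly]{Kly} A.~Klyachko, \emph{Stable bundles, representation theory and Hermitian operators}, Selecta Math. (N.S.) \textbf{4} (1998).

\bibitem[Ko]{Ko} K.~Koike, \emph{On the decomposition of tensor products of the representations of the classical groups: by means of the universal characters}, Adv. Math. \textbf{74} (1989).

\bibitem[KT]{KT} A.~Knutson and T.~Tao, \emph{The honeycomb model of $GL_n(\mathbb C)$ tensor products I: proof of the saturation conjecture}, J. Amer. Math. Soc. \textbf{12} (1999).

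\bibitem[MNS]{MNS} K.~Mulmuley, H.~Narayanan, and M.~Sohoni, \emph{Geometric complexity theory III: on deciding nonvanishing of a Littlewood-Richardson coefficient}, J. Algebraic Combin. \textbf{36} (2012).

\bibitem[N]{N} H.~Narayanan, \emph{On the complexity of computing Kostka numbers and Littlewood-Richardson coefficients}, J. Algebraic Combin. \textbf{24} (2006).

\bibitem[Pa]{Pa} G.~Panova, \emph{Counting contingency tables, Kostka numbers, and Littlewood-Richardson coefficients with unary inputs is \#P-complete}, preprint, 2026.

\bibitem[RYY]{RYY} C.~Robichaux, H.~Yadav, and A.~Yong, \emph{Equivariant cohomology, Schubert calculus, and edge labeled tableaux}, arXiv:1908.11224.

\bibitem[Z]{Z} A.~Zelevinsky, \emph{Littlewood-Richardson semigroups}, arXiv:math/9704228.

\end{thebibliography}

\end{document}
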